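# Asymptotically optimal bounds for the smallest integer solution of polynomial equations in many variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $r$ integer polynomials of degree $d$ in $n$ variables, of height $C$, that satisfy Birch's condition and are non-singular and locally soluble. Van Ittersum showed that they have a non-zero integer zero of size $O(C^{\lambda})$, with $\lambda$ of order $n^2r^n(d-1)^n$. For odd $d$ we replace $\lambda$ by $r+O_{d,r}(1/n)$ and show that no exponent below $r$ is possible. When the Birch rank is large, no non-singularity hypothesis is needed. For even $d$ we obtain the exponent $O_{d,r}(n^r(d-1)^n)$, and show that exponential growth is unavoidable when $d\ge4$. In every degree we prove strong approximation modulo $M$ with the exponent $d+O_{d,r}(1/n)$ in $M$, and $d$ is optimal.

## 1. Introduction

Let $d\ge2$. Let $f=(f_1,\dots,f_r)$ be a system of polynomials of degree $d$ in $\mathbb Z[x_1,\dots,x_n]$, and let $F$ be the system of their degree $d$ parts. Let $C$ and $H$ be the largest absolute values of the coefficients of $f$ and of $F$, so that $H\le C$. Put
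$$\Delta=\max_{b\in\mathbb Z^r\setminus\{0\}}\dim\{x\in\mathbb C^n:\nabla(b\cdot F)(x)=0\},\qquad \kappa=\frac{n-\Delta}{r(d-1)2^{d-1}},\qquad \theta=\kappa-r-1 .$$
Birch's condition [3], in the form due to Dietmann and Schindler that is used in [13], is $\theta>0$. Equivalently, $n-\Delta>n_0:=r(r+1)(d-1)2^{d-1}$. We assume it throughout.

We write $|\cdot|$ for the sup norm. Implied constants depend only on $n,d,r$ and on auxiliary choices such as $\varepsilon$ or a weight function. Those marked with subscripts depend only on the subscripts.

A system of $r$ forms is *non-singular* if its Jacobian has rank $r$ at every non-zero complex zero. A class $m \bmod M$, with $m\in\mathbb Z^n$ and $M\ge1$, is *admissible* if $f$ has a zero in $m+M\mathbb Z_p^n$ for every prime $p$. If this holds with $M=1$, we call $f$ *locally soluble*. We shall sometimes assume:

**(S)** $F$ is non-singular and has a non-zero real zero, and the Jacobian $Df$ has rank $r$ at every complex zero of $f$.

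If $F$ is non-singular then $\Delta\le r-1$. Indeed, if $b_r\neq0$, say, then the cone $\nabla(b\cdot F)=0$ meets $F_1=\dots=F_{r-1}=0$ only at the origin.

### Previous results

For general $d$ and $r$, the best bound I know of is van Ittersum's [13, Theorem 1.1]. If $f$ is locally soluble and satisfies (S), it has a non-zero integer zero with
$$|x|\ll (C^3H^2)^{2n^2r^{n+1}(d-1)^nd\,(\kappa+r+1)/\theta}.\tag{1}$$
He also gives a version with congruence conditions, in which the modulus has an exponent of the same shape.

More is known in special cases.

* For one quadratic form, Cassels [5] has the optimal exponent $(n-1)/2$. For one non-singular quadratic polynomial with $n\geq5$, Kornhauser [8] and Dietmann [7] have exponents linear in $n$. Sardari [9] proved optimal strong approximation for quadrics with $n\ge5$, with solutions of size $M^{2+\varepsilon}$.
* For one locally soluble, non-degenerate cubic polynomial whose cubic part has $h$-invariant at least $14$, Bernert [2] has the exponent $6407n^2$. For a cubic form with $n\ge14$ he has the exponent $132484$, improving on Browning, Dietmann and Elliott [4].
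* For *homogeneous* systems of odd degree, Schmidt [10] has the exponent $\varepsilon$ once $n$ is large in terms of $d,r,\varepsilon$. Theorem 3 shows that this fails for general polynomials.

### New results

Let $v=v(d,r)$ be the least integer $v\ge5r$ with the following property: for every $p$, any system of $r$ forms of each of the degrees $1,\dots,d$ over $\mathbb Q_p$ in $v+1$ variables has a non-trivial zero.

This number is finite by the quantitative forms of Brauer's theorem. For example, Wooley [12] shows that $R$ forms of degree $D$ in more than $(RD^2)^{2^{D-1}}$ variables have a non-trivial $p$-adic zero, and one may raise our $rd$ forms to powers of a common degree. Also $v(3,1)\le23$, because a $p$-adic quadratic form in $23$ variables vanishes on a $10$-dimensional subspace, and a $p$-adic cubic form in $10$ variables has a non-trivial zero (Dem'yanov, Lewis).

Throughout, put
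$$L=H^rM^d .$$

**Theorem 1.** *Suppose that $\kappa>v$, and put $\eta=(v+2)/(\kappa-v)$. Let $m\bmod M$ be admissible.*

*(a) If $d$ is odd, then $f$ has a non-zero integer zero $x\equiv m \pmod M$ with*
$$|x|\ll (CH^{r-1}+H^rM^d)\,L^{\eta}.$$

*(b) Let $d$ be arbitrary. Suppose that $F$ has a real zero on the Euclidean unit sphere at which the least singular value of $DF$ is at least $\tau H$, where $0<\tau\le1$. Then the conclusion of (a) holds with the bound multiplied by $\tau^{-n/\theta}$.*

Hypothesis (S) is not assumed here, and the $p$-adic zeros may be singular. For $M=1$, part (a) gives $|x|\ll CH^{r-1+r\eta}$. For instance, a locally soluble cubic polynomial with $n-\Delta>184$ has a zero with
$$|x|\ll C\,H^{200/(n-\Delta-184)},$$
in place of $C^{6407n^2}$. For a fixed system of any degree as in (b), every admissible class contains a zero of size $O_f(M^{d+d\eta})$.

The next theorem covers the whole range of (1). Put
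$$E_N=r\binom Nr d^{r-1}(d-1)^{N-r},\qquad E=E_{n+1}.$$

**Theorem 2.** *Suppose that (S) holds and $m \bmod M$ is admissible. Then $f$ has a non-zero integer zero $x\equiv m\pmod M$ with*
$$|x|\ll C^{\,r+4nE/\theta}\,M^{\,d+3dn\kappa/\theta^2}.$$

Since $r\theta<n$ and $E\le 2nr^{n+1}(d-1)^n$, the exponent of $C$ is at most $10n^2r^{n+1}(d-1)^n/\theta$. So Theorem 2 improves (1) for all values of the parameters, even when $H=1$.

**Theorem 3.** *Let $n\ge n_0+r$. There are locally soluble systems satisfying (S) with the following properties.*

*(a) For odd $d$, there are systems with arbitrarily large $C$ all of whose integer zeros satisfy $|x|\gg CH^{r-1}$. If $r\ge2$, the orders of magnitude of $H\le C$ can be prescribed arbitrarily.*

*(b) For any $d$ and $r=1$, there is a fixed $f$ with the following property. For infinitely many $M$, some admissible class modulo $M$ contains only zeros with $|x|\gg M^d$.*

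*(c) For even $d\ge4$ and $r=1$, there are polynomials with arbitrarily large $C$ all of whose integer zeros satisfy $|x|\gg C^{c_d(d/2)^n}$, where $c_d>0$ depends only on $d$.*

Let $\lambda(n,d,r)$ be the best exponent in van Ittersum's theorem. That is, it is the infimum of those $\lambda$ for which every locally soluble system satisfying (S) has a non-zero integer zero with $|x|\ll C^\lambda$.

**Corollary 4.** *Let $n\ge n_0+r$. If $d$ is odd, then*
$$r\le\lambda(n,d,r)\le r+O_{d,r}(1/n).$$
*If $d$ is even, then $\lambda(n,d,r)\ll_{d,r}n^r(d-1)^n$. If $d\ge4$ is even, then $\lambda(n,d,1)\gg_d(d/2)^n$.*

In particular, the exponent for systems of quadrics is polynomial in $n$. For even $d\ge4$ I do not determine the correct base between $d/2$ and $d-1$.

### Method

We first run Birch's circle method in boxes whose side is barely larger than $\max(C,L)$. Estimating the effect of the lower-order terms on the singular integral directly would then cost a power of $H$. We avoid this loss by choosing the size of the box with a finite difference argument. Finally, we bound the local densities from below without the Nullstellensatz. In Theorem 1(a) these bounds have exponents that stay bounded as $\kappa\to\infty$, while the saving in the circle method grows with $\kappa$.

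## 2. Exponential sums

Write $e(t)=e^{2\pi it}$, and let $\|\cdot\|$ be the distance to the nearest integer vector. We use Davenport's shrinking lemma [6, Lemma 12.6] in the following form. For a real symmetric $n\times n$ matrix $A$, let $\mathcal N(U,V)$ be the number of $h\in\mathbb Z^n$ with $|h|<U$ and $\|Ah\|<V$. If $U>1$, $UV\le1$ and $0<t\le1$, then $\mathcal N(U,V)\ll t^{-n}\mathcal N(tU,tV)$.

In this section $W$ is a fixed smooth real function supported in $[-2,2]^n$. The first lemma is the Weyl estimate of [3] and [13, Lemma 2.1]. We give the proof because we need it without logarithmic losses.

**Lemma 5.** *Let $g$ be a real polynomial of degree at most $d$ whose degree $d$ part is $\beta\cdot F$, where $\beta\in\mathbb R^r$. Let $u\in\mathbb R^n$ and $X,Z\ge1$, and put $S=\sum_{y\in\mathbb Z^n}W((y-u)/X)e(g(y))$. Then at least one of the following holds:*

*(i) $|S|\ll X^nZ^{-\kappa}$;*

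*(ii) there is an integer $q$ with $1\le q\le H^rZ$ and $\|q\beta\|\le H^{r-1}ZX^{-d}$.*

*Proof.* Suppose first that $Z\ge X^{r(d-1)}$. Dirichlet's theorem gives $q\le Z$ with $\|q\beta\|\le Z^{-1/r}$. This is at most $ZX^{-d}$, since $(r+1)(d-1)\ge d$, so (ii) holds. If $Z$ is bounded, (i) is trivial. We may therefore write $Z=c_0Y^{r(d-1)}$ with $1\le Y\le X$, where $c_0$ is a large constant.

For $\mathbf h=(h_1,\dots,h_{d-1})\in(\mathbb Z^n)^{d-1}$, let $\Psi(\mathbf h)$ be the $n\times r$ integer matrix with entries $\partial_{h_1}\cdots\partial_{h_{d-1}}\,\partial F_i/\partial x_j$. Apply Weyl differencing $d-1$ times. Each resulting sum has a linear phase with gradient $\Psi(\mathbf h)\beta$, and its weight is a product of translates of $W$. Poisson summation gives
$$|X^{-n}S|^{2^{d-1}}\ll X^{-(d-1)n}\sum_{|\mathbf h|\le4X}\bigl(1+X\|\Psi(\mathbf h)\beta\|\bigr)^{-n-1}.$$

Put $U=9X$ and divide $(\mathbb R/\mathbb Z)^n$ into cubes of side $1/(\lfloor U\rfloor+1)$. Fix $h_1,\dots,h_{d-2}$. If two values of $h_{d-1}$ put $\Psi(\mathbf h)\beta$ in the same cube, then their difference has norm less than $U$ and gives $\|\Psi(\mathbf h)\beta\|<1/U$. Summing over the cubes shows that the sum above is
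$$\ll\#\{|\mathbf h|<U:\|\Psi(\mathbf h)\beta\|<1/U\}.$$
Now apply the shrinking lemma with $t=Y/U$ to each $h_i$ in turn. This yields
$$|X^{-n}S|^{2^{d-1}}\ll Y^{-(d-1)n}\,\#\mathcal H,\qquad \mathcal H=\{|\mathbf h|<Y:\|\Psi(\mathbf h)\beta\|<Y^{d-1}X^{-d}\}.$$

Suppose that the rows of the matrices $\Psi(\mathbf h)$, for $\mathbf h\in\mathcal H$, span $\mathbb Q^r$. Then $r$ of these rows form an invertible integer matrix $A$ with entries $O(HY^{d-1})$ and with $\|A\beta\|<Y^{d-1}X^{-d}$. Multiplying by the adjugate of $A$ gives (ii) with $q=|\det A|$, provided $c_0$ is large enough.

Otherwise there is $b\in\mathbb Z^r\setminus\{0\}$ such that $\mathcal H$ lies on the cone $\Psi(\mathbf h)b=0$. This cone meets the diagonal $h_1=\dots=h_{d-1}$ in the set $\nabla(b\cdot F)=0$. The diagonal has codimension $(d-2)n$, so the cone has dimension at most $(d-2)n+\Delta$. Its degree is bounded, so $\#\mathcal H\ll Y^{(d-2)n+\Delta}$. This gives (i). ∎

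For $\alpha\in(\mathbb Q/\mathbb Z)^r$, let $q(\alpha)$ be the order of $M^d\alpha$. Let $A(\alpha)$ be the mean value of the periodic function $y\mapsto e(\alpha\cdot f(m+My))$ on $\mathbb Z^n$.

Let $f^{(j)}$ be the degree $j$ part of $f$. For $0\le z\le1$ put
$$g_z(\xi)=F(\xi)+zf^{(d-1)}(\xi)+\dots+z^df^{(0)},$$
so that $g_{1/P}(\xi)=P^{-d}f(P\xi)$. For $\gamma\in\mathbb R^r$ put
$$I_W(\gamma,z)=\int_{\mathbb R^n} W(\xi)e(\gamma\cdot g_z(\xi))\,d\xi,\qquad \rho(\alpha,\gamma)=\frac{q(\alpha)\max(1,H|\gamma|)}{H^r}.$$

**Lemma 6.** *We have $A(\alpha)I_W(\gamma,z)\ll(1+\rho(\alpha,\gamma))^{-\kappa}$. In particular,*
$$A(\alpha)\ll (q(\alpha)/H^r)^{-\kappa},\qquad I_W(\gamma,z)\ll(1+|\gamma|/H^{r-1})^{-\kappa}.\tag{2}$$

*Proof.* We may assume $\rho=\rho(\alpha,\gamma)\ge2$. As $X\to\infty$,
$$X^{-n}\sum_yW(y/X)\,e\bigl(\alpha\cdot f(m+My)+\gamma\cdot g_z(y/X)\bigr)\longrightarrow A(\alpha)I_W(\gamma,z).$$
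Apply Lemma 5 with $\beta=M^d\alpha+X^{-d}\gamma$ and $Z=\rho/2$.

The number $\|qM^d\alpha\|$ is either $0$ or at least $1/q(\alpha)$. So for large $X$, alternative (ii) forces $q(\alpha)\mid q$, $q\le H^rZ$ and $q|\gamma|\le H^{r-1}Z$. These imply $\rho\le Z$, which is false. Hence (i) holds for all large $X$, which proves the first assertion.

For the first bound in (2), take $\gamma=0$ and any $W$ with $\int W\ne0$. For the second, take $\alpha=0$. ∎

## 3. Small solutions from local densities

Fix a smooth function $w$ supported in $[-2,2]^n$, with $0\le w\le1$ and with $w=1$ on $[-1,1]^n$. Define
$$N(P)=\sum_{\substack{x\equiv m\ (M)\\ f(x)=0}}w(x/P),\qquad \mathfrak S=\sum_{\alpha\in(\mathbb Q/\mathbb Z)^r}A(\alpha),\qquad J(z)=\int_{\mathbb R^r}I_w(\gamma,z)\,d\gamma,\qquad \mathfrak J=J(0).$$
At most $(qM^d)^r$ elements $\alpha$ have $q(\alpha)=q$. So by (2), $\mathfrak S$ and $J(z)$ converge absolutely, and $\mathfrak J\ll H^{r(r-1)}$.

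**Proposition 7.** *Let $0<\theta'<\theta$. For $P\ge\max(C,2L)$,*
$$N(P)=M^{-n}P^{n-dr}\Bigl(\mathfrak S\,J(1/P)+O\bigl(L^r(P/L)^{-\theta'}\bigr)\Bigr).$$

*Proof.* Put $X=P/M$ and $S(\beta)=\sum_{x\equiv m\,(M)}w(x/P)e(\beta\cdot f(x))$. Then $N(P)$ is the integral of $S$ over $(\mathbb R/\mathbb Z)^r$.

Give $(\mathbb Q/\mathbb Z)^r\times\mathbb R^r$ the product of counting measure and Lebesgue measure. For $Z\ge1$ let $\Omega(Z)$ be the subset where $\rho\le Z$. Then
$$\operatorname{meas}\Omega(Z)\le\sum_{q\le H^rZ}(qM^d)^r(2H^{r-1}Z/q)^r\ll L^rZ^{r+1}.\tag{3}$$
Let $\mathfrak M(Z)\subset(\mathbb R/\mathbb Z)^r$ be the image of $\Omega(Z)$ under the map $\pi(\alpha,\gamma)=\alpha+P^{-d}\gamma$. These sets exhaust the torus as $Z\to\infty$.

*Minor arcs.* Write $x=m+My$ and apply Lemma 5. The degree $d$ part of the phase is $M^d\beta\cdot F$. Alternative (ii) says that $\beta=a/(qM^d)+P^{-d}\gamma$ with $a\in\mathbb Z^r$, $q\le H^rZ$ and $q|\gamma|\le H^{r-1}Z$. This implies $\beta\in\mathfrak M(Z)$. Hence $S(\beta)\ll X^nZ^{-\kappa}$ outside $\mathfrak M(Z)$. Summing over the sets $\mathfrak M(2^{i+1}Z)\setminus\mathfrak M(2^iZ)$ and using (3), we get
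$$\int_{\beta\notin\mathfrak M(Z)}|S(\beta)|\,d\beta\ll X^nP^{-dr}L^rZ^{-\theta}.\tag{4}$$

*Major arcs.* From now on take $Z=(P/2L)^{\theta'/\theta}$, so that $P\ge2LZ$. We first check that $\pi$ is injective on $\Omega(Z)$. Suppose that $\pi(\alpha,\gamma)=\pi(\alpha',\gamma')$, and put $q=q(\alpha)$ and $q'=q(\alpha')$. Since $P^d\ge4L^2Z^2$,
$$\|\alpha-\alpha'\|\le P^{-d}|\gamma-\gamma'|\le\frac{H^{r-1}Z(q+q')}{P^dqq'}\le\frac{2H^{2r-1}Z^2}{P^dqq'}\le\frac1{2qq'M^d}.$$
As $qq'M^d(\alpha-\alpha')=0$, it follows that $\alpha=\alpha'$, and then that $\gamma=\gamma'$.

Let $(\alpha,\gamma)\in\Omega(Z)$ and $Q=q(\alpha)M^d$. Then $S(\pi(\alpha,\gamma))=\sum_{x\in\mathbb Z^n}\chi(x)\varphi(x/P)$, where
$$\chi(x)=\mathbf 1_{x\equiv m\,(M)}\,e(\alpha\cdot f(x)),\qquad\varphi(\xi)=w(\xi)e(\gamma\cdot g_{1/P}(\xi)).$$
The function $\chi$ has period $Q$ and mean $M^{-n}A(\alpha)$. All its Fourier coefficients have modulus at most $M^{-n}$.

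Since $P\ge C$, the coefficients of $g_{1/P}$ are at most $H$ in modulus. So the derivatives of $\varphi$ of order $j$ are $\ll\max(1,H|\gamma|)^j$. For any fixed $j>n$, Poisson summation now gives
$$S(\pi(\alpha,\gamma))-X^nA(\alpha)I_w(\gamma,1/P)\ll X^n\sum_{k\in\mathbb Z^n\setminus\{0\}}\Bigl(\frac{Q\max(1,H|\gamma|)}{P|k|}\Bigr)^j\ll X^n\Bigl(\frac{LZ}P\Bigr)^j .$$
We have $LZ/P\le Z^{1-\theta/\theta'}$, so this is $O(X^nZ^{-\kappa})$ when $j$ is large enough. By (3), the total contribution of this error is bounded as in (4).

Finally, Lemma 6, (3) and a dyadic summation show that the integral of $|A(\alpha)I_w(\gamma,1/P)|$ outside $\Omega(Z)$ is $O(L^rZ^{-\theta})$. The integral of $A(\alpha)I_w(\gamma,1/P)$ over the whole space is $\mathfrak SJ(1/P)$, and the proposition follows. ∎

We next pass from $J(1/P)$ to $\mathfrak J=J(0)$. We do not need the two to be close. It is enough to find one suitable $P$.

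**Proposition 8.** *Suppose that $\mathfrak S,\mathfrak J>0$, and put $\Lambda=L^r/(\min(1,\mathfrak S)\,\mathfrak J)$. For $0<\theta'<\theta$, the system $f$ has a non-zero integer zero $x\equiv m\pmod M$ with*
$$|x|\ll(CH^{r-1}+L)\,\Lambda^{1/\theta'}.$$

*Proof.* Let $k=\lceil\theta\rceil$, so that $1\le k<\kappa-r$. For $i\le k$, the derivative $\partial_z^i\,e(\gamma\cdot g_z(\xi))$ equals $e(\gamma\cdot g_z(\xi))$ times a polynomial in $\xi$. This polynomial has bounded degree and coefficients $O((1+C|\gamma|)^k)$. Apply (2) to the finitely many weights $W$ obtained by multiplying $w$ by the monomials that occur. We get
$$\partial_z^iI_w(\gamma,z)\ll(CH^{r-1})^k\,(1+|\gamma|/H^{r-1})^{k-\kappa}.$$
The right-hand side is integrable in $\gamma$. Hence $J$ is $k$ times continuously differentiable on $[0,1]$, and
$$J^{(k)}(z)\ll H^{r(r-1)}(CH^{r-1})^k\le L^rB^k,\qquad\text{where } B=CH^{r-1}+L.$$

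Put $Z=(c\Lambda)^{1/\theta'}$, where $c$ is a large constant. Since $\Lambda\gg1$, we have $Z\ge1$. Moreover,
$$L^rZ^{-\theta'}=c^{-1}\min(1,\mathfrak S)\,\mathfrak J.\tag{5}$$
With $h=1/(2kBZ)$, the $k$-th difference of $J$ satisfies
$$\Bigl|\sum_{j=0}^k(-1)^j\binom kjJ(jh)\Bigr|\le h^k\sup|J^{(k)}|\ll L^rZ^{-k}\le L^rZ^{-\theta'}.$$
By (5), the left-hand side is at most $\mathfrak J/2$ if $c$ is large. The term $j=0$ equals $\mathfrak J$. So $|J(jh)|\ge2^{-k-1}\mathfrak J$ for some $j$ with $1\le j\le k$.

Take $P=1/(jh)$, so that $2BZ\le P\le2kBZ$. For large $c$, Proposition 7 and (5) give
$$N(P)=|N(P)|\ge 2^{-k-2}M^{-n}P^{n-dr}\,\mathfrak S\mathfrak J.$$
We have $P\ge M^2$. Also $n\ge2r(d-1)\kappa$, so
$$n/2-dr-\theta\ge(r(d-1)-1)(\kappa-1)\ge0.$$
Therefore $M^{-n}P^{n-dr}\ge P^\theta\ge Z^{\theta'}$, and (5) gives $N(P)\ge2^{-k-2}c>1$. The point $x=0$ contributes at most $1$ to $N(P)$, so there is a non-zero solution with $|x|\le2P$. ∎

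## 4. The singular series

### 4.1. Local conductors

Let $\mu_p(k)$ be the Haar measure of the set of $y\in\mathbb Z_p^n$ with $f(m+My)\equiv0\pmod{p^k}$. By orthogonality, $p^{kr}\mu_p(k)=\sum_{p^k\alpha=0}A(\alpha)$. By the Chinese remainder theorem, $A(\alpha+\alpha')=A(\alpha)A(\alpha')$ when $\alpha$ and $\alpha'$ have coprime orders. Hence
$$\mathfrak S=\prod_p\sigma_p,\qquad\sigma_p=\lim_{k\to\infty}p^{kr}\mu_p(k).$$

Let $T(Q)$ be the maximum of $|A(\alpha)|$ over $\alpha$ of order $Q$. Then $T$ is multiplicative. For such $\alpha$ we have $q(\alpha)\ge Q/M^d$, so (2) gives $T(Q)\ll(Q/L)^{-\kappa}$. Define
$$\ell_p=\sup_{k\ge0}\,p^k\,T(p^k)^{1/\kappa}\ \ge1.$$
By multiplicativity,
$$\prod_p\ell_p=\sup_Q\,Q\,T(Q)^{1/\kappa}\ll L.\tag{6}$$
Since $T(p^j)\le(\ell_p/p^j)^\kappa$, we have for all $k\ge0$
$$|\sigma_p-p^{kr}\mu_p(k)|\le\ell_p^\kappa\sum_{j>k}p^{-j(\kappa-r)}\le2\ell_p^\kappa\,p^{-(k+1)(\kappa-r)}.\tag{7}$$

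Call $p$ *bad* if $\ell_p^\kappa>p^{\theta/2}$, and *good* otherwise. This notion does not depend on the constant terms of $f$. Let $R$ be the product of the bad primes. By (6), and by the first inequality of (7) with $k=0$,
$$R\ll L^{2\kappa/\theta},\qquad|\sigma_p-1|\le\frac{p^{-\theta/2}}{p-1}<1\quad\text{for good }p.\tag{8}$$
In particular, $\prod_{p\text{ good}}\sigma_p\gg1$, and $f$ has a zero in $m+M\mathbb Z_p^n$ for every good $p$. We also note that
$$\frac\kappa\theta=\frac{n-\Delta}{n-\Delta-n_0}\le n_0+1\le n.\tag{9}$$

### 4.2. Large rank

The idea of deducing lower bounds for local densities from solubility on subspaces, used here and in Lemma 11(a), goes back to Schmidt [11].

**Lemma 9.** *If $\kappa>v$ and $m\bmod M$ is admissible, then $\mathfrak S\gg L^{-(v-r)\kappa/(\kappa-v)-\varepsilon}$.*

*Proof.* We first show that
$$\mu_p(k)\ge\tfrac12p^{-kv}\qquad(k\ge1).\tag{10}$$
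Choose $y_0\in\mathbb Z_p^n$ with $f(m+My_0)=0$. Write $f(m+M(y_0+y))=\sum_{j=1}^d\phi_j(y)$, where $\phi_j$ is a system of $r$ forms of degree $j$ over $\mathbb Z_p$.

Let $U$ be a Haar-random $n\times(v+1)$ matrix over $\mathbb Z_p$. For primitive $t\in\mathbb Z_p^{v+1}$, consider the event that $\phi_j(Ut)\equiv0\pmod{p^k}$ for all $j$. This event depends only on the class of $t$ in $\mathbb P^v(\mathbb Z/p^k)$. Its probability is at most $\mu_p(k)$, because $Ut$ is uniformly distributed in $\mathbb Z_p^n$.

By the definition of $v$, at least one of these events occurs for every $U$. There are $p^{kv}(1+p^{-1}+\dots+p^{-v})\le2p^{kv}$ classes $t$, so (10) follows.

Now let $k=k_p\ge0$ be the least integer with $p^{(k+1)(\kappa-v)}\ge\ell_p^\kappa$. The error in (7) is then at most $2p^{-(k+1)(v-r)}$, and $v-r\ge4$.

* If $k_p=0$, then $\sigma_p\ge1-2p^{-4}$.
* If $k_p\ge1$, then (10) gives $\sigma_p\ge\frac14p^{-k_p(v-r)}$. Minimality gives $p^{k_p(\kappa-v)}<\ell_p^\kappa$.

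By (6), $Q=\prod_pp^{k_p}\ll L^{\kappa/(\kappa-v)}$. If $\omega(Q)$ denotes the number of prime factors of $Q$, then $\mathfrak S\gg4^{-\omega(Q)}Q^{-(v-r)}\gg Q^{-(v-r)-\varepsilon}$. The lemma follows. ∎

### 4.3. Non-singular systems

Consider systems of $r$ forms of degree $d$ in $N\ge r$ variables. There is a homogeneous integer polynomial $\operatorname{Disc}$ of degree $E_N$ in their coefficients which, in characteristic zero, vanishes exactly on the singular systems. See Benoist [1, Théorème 1.3] and the equal-degree example following it.

Let $f^{\rm h}$ be the homogenisation of $f$, a system of forms in $n+1$ variables. Under (S), $f^{\rm h}$ is non-singular. Conversely, by Euler's identity, any zero of $f$ at which $Df$ has rank less than $r$ gives a singular zero of $f^{\rm h}$.

**Lemma 10.** *If (S) holds and $m\bmod M$ is admissible, then $\mathfrak S\gg C^{-nE}L^{-2n\kappa/\theta}$.*

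*Proof.* The integer $\mathcal D=\operatorname{Disc}(f^{\rm h})$ satisfies $0<|\mathcal D|\ll C^E$. Let $x_0\in m+M\mathbb Z_p^n$ be a zero of $f$. By the Smith normal form, there are $U\in GL_r(\mathbb Z_p)$ and $V\in GL_n(\mathbb Z_p)$ with
$$U\,Df(x_0)\,V=\bigl(\operatorname{diag}(p^{s_1},\dots,p^{s_r})\ \big|\ 0\bigr),\qquad 0\le s_1\le\dots\le s_r=s.$$

Let $b$ be the last row of $U$, and choose a column vector $b'\in\mathbb Z_p^r$ with $bb'=1$. The system
$$f(x)-b'\,b\,Df(x_0)(x-x_0)$$
is congruent to $f$ modulo $p^s$, and it has a singular zero at $x_0$. Hence $p^s\mid\mathcal D$.

Let $t=\max(s+1,\operatorname{ord}_pM)$. The $i$-th component of $Uf(x_0+p^tVu)$ has the shape $p^{t+s_i}(u_i+p\psi_i(u))$ with $\psi_i\in\mathbb Z_p[u]$. By Hensel's lemma, for each $u_{r+1},\dots,u_n$ the congruences $u_i+p\psi_i(u)\equiv0\pmod{p^k}$ have a solution $(u_1,\dots,u_r)$. So they hold on a set of $u$ of measure at least $p^{-kr}$.

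In the coordinate $y=(x-m)/M$, the ball $x_0+p^t\mathbb Z_p^n$ has measure $p^{-n(t-\operatorname{ord}_pM)}\ge p^{-n(s+1)}$. Thus $\sigma_p\ge p^{-n(s+1)}$. Using this at the bad primes and (8) at the good primes, we get $\mathfrak S\gg(|\mathcal D|R)^{-n}$. The lemma follows from (8). ∎

## 5. The singular integral

By (2), the push-forward of $w(\xi)\,d\xi$ under $F$ has an integrable Fourier transform. So it has a continuous density, whose value at $0$ is $\mathfrak J$. In particular,
$$\mathfrak J\ge\limsup_{\delta\to0}\,(2\delta)^{-r}\operatorname{vol}\{\xi\in[-1,1]^n:|F(\xi)|\le\delta\}.\tag{11}$$

**Lemma 11.**

*(a) If $d$ is odd, then $\mathfrak J\gg H^{-r}$.*

*(b) If $F$ has a real zero as in Theorem 1(b), then $\mathfrak J\gg H^{-r}\tau^{n-r}$.*

*(c) Under (S), $F$ has such a zero with $\tau\gg H^{-E_n}$.*

*Proof.* The first and second derivatives of $F$ are $O(H)$ on $[-1,1]^n$.

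(a) Let $S^r\subset S^{n-1}$ be the unit sphere of a fixed $(r+1)$-dimensional subspace. For every orthogonal matrix $U$, the odd map $F\circ U:S^r\to\mathbb R^r$ has a zero, by the Borsuk–Ulam theorem. So for $\delta\le H$ we have $|F\circ U|\le\delta$ on a proportion $\gg(\delta/H)^r$ of $S^r$.

Averaging over $U$ shows that $|F|\le\delta$ on a proportion $\gg(\delta/H)^r$ of $S^{n-1}$. By homogeneity the same is true of the unit ball. Now apply (11).

(b) Let $\xi_0$ be half the given zero, and let $K=\ker DF(\xi_0)$. The restriction $A$ of $DF(\xi_0)$ to $K^\perp$ is invertible, and $A^{-1}$ has norm $O(1/(\tau H))$.

Let $c>0$ be a small constant, and fix $u\in K$ of Euclidean norm at most $c\tau$. On the ball of radius $c\tau$ in $K^\perp$, the map
$$u'\mapsto u'-A^{-1}F(\xi_0+u+u')$$
has values $O(c^2\tau)$ and derivative $O(c)$. It is therefore a contraction of that ball, and its fixed point $u'$ satisfies $F(\xi_0+u+u')=0$.

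The inequality $|F|\le\delta$ holds on a ball of radius $\gg\delta/H$ about this zero in the slice $\xi_0+u+K^\perp$. Integrating over $u$, we see that for small $\delta$ the volume in (11) is $\gg\tau^{n-r}(\delta/H)^r$.

(c) Let $\xi$ be a zero of $F$ on the unit sphere, and let $s\ll H$ be the least singular value of $DF(\xi)$. Choose a unit vector $b\in\mathbb R^r$ such that the linear form $l(x)=b^TDF(\xi)x$ has Euclidean norm $s$. By Euler's identity, $l(\xi)=0$. The system
$$F^*(x)=F(x)-l(x)(\xi\cdot x)^{d-1}\,b$$
satisfies $F^*(\xi)=0$ and $b^TDF^*(\xi)=0$. Thus $\operatorname{Disc}F^*=0$, and
$$1\le|\operatorname{Disc}F-\operatorname{Disc}F^*|\ll sH^{E_n-1}.$$
Hence $s/H\gg H^{-E_n}$. ∎

## 6. Proofs of the upper bounds

**Proof of Theorem 1.** In case (a), put $\tau=1$. Lemmas 9 and 11, together with $H^r\le L$, give
$$\Lambda\ll L^{a+\varepsilon}\,\tau^{-(n-r)},\qquad a=r+\frac{(v-r)\kappa}{\kappa-v}+1=\frac{v\theta+\kappa}{\kappa-v}.$$
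Since $\kappa>5r>2(r+1)$, we have $\kappa/\theta<2$. Therefore $a/\theta<\eta$. Apply Proposition 8 with $\varepsilon$ small and $\theta'$ close to $\theta$. ∎

**Proof of Theorem 2.** Lemmas 10 and 11, together with $H\le C$, give $\Lambda\ll C^{a}M^{a'}$, where
$$a=r^2+2nr\kappa/\theta+nE+r+(n-r)E_n,\qquad a'=d(r+2n\kappa/\theta).$$
By (9) and the inequality $E\ge r(n+1)$,
$$r^2+r+2nr\kappa/\theta\le2nr(n+1)\le2nE.$$
Also $E_n\le E$. Hence $a<4nE$, and clearly $a'<3dn\kappa/\theta$. Since $CH^{r-1}+L\le2C^rM^d$, Proposition 8 with $\theta'$ close to $\theta$ completes the proof. ∎

## 7. Lower bounds

Since $n\ge n_0+r$, every system with non-singular $F$ has $\theta>0$. We shall use the fact that a non-zero polynomial of degree at most $D$ cannot vanish on a product of sets of $D+1$ integers each.

**Proof of Theorem 3(a).** Let $\mathbf e=(0,\dots,0,1)$. Fix a non-singular system $G$ of $r$ integer forms of degree $d$ with
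$$G(\mathbf e)=0,\qquad \frac{\partial G_i}{\partial x_j}(\mathbf e)=\delta_{ij}\quad(1\le i,j\le r).$$
Such a system exists. The conditions prescribe certain coefficients to be $0$ or $1$, and any non-singular complex system satisfies them after a linear change of variables. So $\operatorname{Disc}$ is a non-zero polynomial in the remaining coefficients.

By (8) with $M=1$, there is a constant $p_0$ such that every integer system with degree $d$ part $G$ has a zero in $\mathbb Z_p^n$ for all $p>p_0$. Let $a\ge b\ge1$ be integers with $p_0!\mid a$. For $t\in\mathbb Z^r$ put
$$f_i=G_i-bG_{i+1}-at_i\quad(i<r),\qquad f_r=G_r-a(x_1^{d-1}+\dots+x_n^{d-1}+t_r).$$

The degree $d$ part of $f$ is non-singular and vanishes at $\mathbf e$. As $t$ varies over $\mathbb C^r$, the varieties $f=0$ are the fibres of one polynomial map. By generic smoothness, $\operatorname{Disc}(f^{\rm h})$ is a non-zero polynomial in $t$, of degree at most $E$. So we can choose integers $1\le t_i\le E+1$ for which (S) holds. Then $C\asymp a$. Also $H\asymp b$ if $r\ge2$, while $H\asymp1$ if $r=1$.

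The system $f$ is $GL_r(\mathbb Z)$-equivalent to $G-ag$ for some integer system $g$ of degree less than $d$. So it is soluble in $\mathbb Z_p$ for $p>p_0$. For $p\le p_0$, the point $\mathbf e$ is a non-singular zero modulo $p$, and Hensel's lemma applies. Thus $f$ is locally soluble.

Since $d-1$ is even, any real zero of $f$ satisfies $G_r(x)\ge a(|x|^{d-1}+1)$ and $G_i(x)\ge bG_{i+1}(x)$ for $i<r$. Therefore
$$|x|^d\gg G_1(x)\ge ab^{r-1}(|x|^{d-1}+1).$$
Hence $|x|\gg ab^{r-1}\gg CH^{r-1}$. ∎

**Proof of Theorem 3(b).** Take
$$f=x_1^d-x_2^d+x_3^d+\dots+x_n^d-2.$$
This polynomial satisfies (S) and vanishes at $(1,0,1,0,\dots,0)$. Infinitely many primes divide values of $t^d-2$. So we can fix a prime $p\nmid2d$ and an element $\vartheta\in\mathbb Z_p$ with $\vartheta^d=2$.

Let $M=p^k$ and $m=(m_1,0,\dots,0)$, where $m_1\equiv\vartheta\pmod{p^k}$. This class is admissible. Any zero in it satisfies $x_1^d\equiv2\pmod{p^{kd}}$, and hence $x_1\equiv\vartheta\pmod{p^{kd}}$.

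Let $a_k$ be the residue of $\vartheta$ modulo $p^{kd}$ of least absolute value. Since $\vartheta\notin\mathbb Z$, we have $a_k\ne a_{k-1}$ for infinitely many $k$. For these $k$,
$$|x|\ge|a_k|\ge p^{(k-1)d}/2\gg M^d.\qquad∎$$

**Proof of Theorem 3(c).** The construction modifies the chain examples of Kneser (see [5]) and van Ittersum [13]. The leading form in van Ittersum's example is singular, so that example does not satisfy (S).

Write $d=2k$ and $s=n-1$, and call the variables $x_0,\dots,x_s$. For an integer $c>4$ put
$$g_1=c^kx_1^k-x_0^k,\qquad g_i=x_ix_0^{k-1}-x_{i-1}^k\quad(2\le i\le s),\qquad h=x_s^2(x_s^{d-2}-x_0^{d-2}).$$

These forms have no common non-zero complex zero. Indeed, if $x_s=0$, the equations $g_i=0$ force $x=0$. If $x_s\ne0$, then $h=0$ gives $|x_s|=|x_0|$, whereas the equations $g_i=0$ give $|x_s/x_0|=c^{-k^{s-1}}$.

By Bertini's theorem, the discriminant of
$$F=h+\sum_{i=1}^sa_ig_i^2$$
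is a non-zero polynomial in the $a_i$. Choose integers $16\le a_i\le16+E_n$ that make $F$ non-singular. Then $H\ll c^d$. We have $F(\mathbf e)=1$, and $F<0$ at the real point with $x_0=1$, $x_1=1/c$ and all $g_i=0$. So $F$ has a non-zero real zero.

Let $R$ be the product of the bad primes of $F$ (with $M=1$), and put $f=F+d^2R-1$. By Euler's identity, $f$ satisfies (S). By (8), it is soluble in $\mathbb Z_p$ for $p\nmid R$. For $p\mid R$, Hensel's lemma shows that $1-d^2R$ is a $d$-th power in $\mathbb Z_p$, so $f$ vanishes at a multiple of $\mathbf e$. Thus $f$ is locally soluble. By (8) and (9), $C\ll c^{2d(n_0+1)}$.

Let $x$ be an integer zero of $f$. Then $F(x)<0$, so $h(x)<0$ and $0<|x_s|<|x_0|$. Put $t=|x_s/x_0|$ and $u_i=2|x_i/x_0|$. From $16g_i^2\le-h$ we get $|g_i(x/x_0)|\le t/4$. Hence $u_1\le4/c$. Since $k\ge2$, we also get
$$u_i\le2(u_{i-1}/2)^k+t/2\le\max(u_{i-1}^k,\,t)\qquad(2\le i\le s).$$
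As $t<1$, induction gives
$$2t=u_s\le\max\bigl((4/c)^{k^{s-1}},\,t\bigr).$$
Since $t>0$, it follows that $t\le(4/c)^{k^{s-1}}$. Therefore
$$|x_0|\ge1/t\ge(c/4)^{k^{n-2}}\gg C^{\,k^{n-2}/(2d(n_0+1))}.$$
Letting $c\to\infty$ completes the proof. ∎

**Proof of Corollary 4.** Under (S) we have $\Delta\le r-1$. So $\kappa\asymp_{d,r}n$, and by (9) also $\theta\asymp_{d,r}n$. Theorem 2 therefore gives $\lambda(n,d,r)\ll_{d,r}n^r(d-1)^n$.

If $d$ is odd and $n$ is large in terms of $d$ and $r$, Theorem 1(a) gives $\lambda(n,d,r)\le r+O_{d,r}(1/n)$. The finitely many remaining $n$ are covered by Theorem 2. The lower bounds follow from Theorem 3(a) with $a=b$, and from Theorem 3(c). ∎

## References

1. O. Benoist, *Degrés d'homogénéité de l'ensemble des intersections complètes singulières*, Ann. Inst. Fourier 62 (2012); arXiv:1009.0704.
2. C. Bernert, *Small solutions to homogeneous and inhomogeneous cubic equations*, arXiv:2310.02039.
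3. B. J. Birch, *Forms in many variables*, Proc. Roy. Soc. Ser. A 265 (1962), 245–263.
4. T. D. Browning, R. Dietmann and P. D. T. A. Elliott, *Least zero of a cubic form*, Math. Ann. 352 (2012).
5. J. W. S. Cassels, *Bounds for the least solutions of homogeneous quadratic equations*, Proc. Cambridge Philos. Soc. 51 (1955); addendum, 52 (1956).
6. H. Davenport, *Analytic methods for Diophantine equations and Diophantine inequalities*, 2nd ed., Cambridge University Press, 2005.
7. R. Dietmann, *Small solutions of quadratic Diophantine equations*, Proc. London Math. Soc. 86 (2003).
8. D. M. Kornhauser, *On small solutions of the general nonsingular quadratic Diophantine equation in five and more unknowns*, Math. Proc. Cambridge Philos. Soc. 107 (1990).
9. N. T. Sardari, *Optimal strong approximation for quadratic forms*, Duke Math. J. 168 (2019); arXiv:1510.00462.
10. W. M. Schmidt, *Diophantine inequalities for forms of odd degree*, Adv. Math. 38 (1980).
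11. W. M. Schmidt, *The density of integer points on homogeneous varieties*, Acta Math. 154 (1985).
12. T. D. Wooley, *On the local solubility of Diophantine systems*, Compositio Math. 111 (1998).
13. J.-W. M. van Ittersum, *Quantitative results on Diophantine equations in many variables*, Acta Arith. 194 (2020); arXiv:1709.05126.
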